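\documentclass[12pt]{article}
\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title{On the interior Bernoulli problem for the spectral half Laplacian:\\ an elementary proof of existence and convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jarohs, Kulczycki and Salani that the interior Bernoulli problem for the spectral half Laplacian in a convex domain has a solution with a convex $C^1$ free set whenever it has a subsolution. We use only Perron's method, the maximum principle, Harnack's inequality and explicit barriers. The Brunn--Minkowski inequality for the Bernoulli constant follows from one of the lemmas. Our Perron class differs from the original one, and this also repairs a step of the original argument.
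\end{abstract}

\section{Introduction}

In the classical \emph{interior Bernoulli problem} one is given a domain $D$ and a number $\lambda>0$, and one seeks a compact set $K\subset D$ whose capacitary potential in $D$ has gradient of length $\lambda$ along $\partial K$. Beurling \cite{B} approached it through sub- and supersolutions, and Henrot and Shahgholian \cite{HS} used his method to find convex solutions in convex domains. Fractional versions go back to Caffarelli, Roquejoffre and Sire \cite{CRS}; existence and shape of their solutions are studied in \cite{JKS,JKS2,KW}. Here we are concerned with the result of Jarohs, Kulczycki and Salani \cite{JKS} for the spectral half Laplacian. All references to \cite{JKS} are to its arXiv version.

Throughout, $d\ge2$ and $D\subset\R^d$ is nonempty, open, bounded and convex. We write $X=(x,y)\in\R^d\times\R$, put $\Omega=D\times\R$, and identify $\R^d$ with $\{y=0\}$. Boundaries and interiors of subsets of $\R^d$ are taken in $\R^d$. Let $(\phi_k)$ be an orthonormal basis of Dirichlet eigenfunctions of $-\Delta$ in $D$, with eigenvalues $\mu_k$. For $u=\sum u_k\phi_k\in L^2(D)$, the \emph{spectral half Laplacian} of $u$ is the distribution
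$$
(-\Delta_D)^{1/2}u=\sum_k\sqrt{\mu_k}\,u_k\phi_k .
$$
It is the Dirichlet-to-Neumann operator of the half cylinder $D\times(0,\infty)$, see \cite{CT}.

\begin{problem}[The interior Bernoulli problem for the spectral half Laplacian]\label{P}
Given $D$ and $\lambda>0$, find a continuous $u:\overline D\to[0,1]$, vanishing on $\partial D$, such that $K=\{u=1\}$ is nonempty and of class $C^1$, $(-\Delta_D)^{1/2}u=0$ in $D\setminus K$, and
\begin{equation}\label{fb}
\lim_{t\to0^+}\frac{1-u(\theta+t\nu(\theta))}{\sqrt t}=\lambda\qquad\text{for every }\theta\in\partial K,
\end{equation}
where $\nu$ is the exterior unit normal of $K$.
\end{problem}

\begin{defn}[{\cite[Definition 1.1]{JKS}}]
For a nonempty compact $K\subset D$, let $v_K:\overline\Omega\to[0,1]$ solve the Dirichlet problem $\Delta v_K=0$ in $\Omega\setminus K$, $v_K=0$ on $\partial\Omega$, $v_K=1$ on $K$. We write $K\in\calF(D,\lambda)$ if
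\begin{equation}\label{global}
1-v_K(x,0)\le\lambda\dist(x,K)^{1/2}\qquad\text{for all }x\in D.
\end{equation}
\end{defn}

In that case $v_K\in C(\overline\Omega)$, since its boundary values on each of the two convex half cylinders are continuous. Our main purpose is to prove the following result, which is \cite[Theorem 1.12]{JKS}.

\begin{thm}\label{main}
If $\calF(D,\lambda)\ne\emptyset$, then Problem \ref{P} has a solution $u$ for which $\{u=1\}$ is convex.
\end{thm}

The proof also shows that all superlevel sets of $u$ are convex and that $\{u=1\}$ contains every member of $\calF(D,\lambda)$. For the \emph{Bernoulli constant} $\Lambda_S(D)=\inf\{\lambda>0:\calF(D,\lambda)\neq\emptyset\}$ we recover \cite[Theorem 1.17]{JKS} as well.

\begin{thm}\label{BM}
For nonempty open bounded convex sets $D_0,D_1\subset\R^d$ and $s\in(0,1)$,
$$
\Lambda_S((1-s)D_0+sD_1)^{-2}\ge(1-s)\Lambda_S(D_0)^{-2}+s\Lambda_S(D_1)^{-2}.
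$$
\end{thm}

As in \cite{B,HS,JKS}, we take an extremal competitor and show that its free set could be enlarged at any point where the slope is too small. The argument in \cite{JKS} needs the theorem of \cite{CS} on quasi-concave envelopes, Martin kernels of cones to exclude corners, the classification of nonnegative solutions of $(-\Delta)^{1/2}u=0$ in a half-space, and a long series of Poisson kernel estimates. We need none of these, for three reasons.

\begin{enumerate}
\item One comparison in a slit ball (Lemma \ref{slit}) bounds the slope and identifies the blow-up for \emph{every} supporting hyperplane of the free set. The blow-up determines the hyperplane, so $C^1$ regularity requires no separate proof. The quadratic barrier in this lemma is borrowed from the approximation lemma in \cite[Section 5]{ACS}. Expansions of this kind are known from \cite[Chapter 11]{CaS} and, for slits, from \cite[Section 7]{DS}.
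\item Like \cite{JKS}, we enlarge the free set using the potential of a $d$-dimensional ball. We glue it in along one of its own level sets, an ellipsoid, rather than along a box. There it is a positive constant, so uniform convergence of the blow-up is enough.
\item Convexity comes from Minkowski addition of level sets (Lemma \ref{mink}), for which we give a short direct proof. This operation goes back to Borell \cite{Bo} and was applied to Bernoulli problems in \cite{BS}. Its approximation by power means follows an idea from the work on quasi-concave envelopes \cite{CS,CuS}.
\end{enumerate}

Theorem \ref{main} is proved in Section 2 and Theorem \ref{BM} in Section 3. The variational results of \cite{JKS} on the half Laplacian in $\R^d$ are independent of these theorems and are not treated here.

We close with a comment on the choice of competitors. As in \cite{HS}, we restrict their slope only at the free set, whereas \eqref{global} is a condition at all distances. A local enlargement of $K$ need not preserve \eqref{global}, although the proof of \cite[Lemma 4.14]{JKS} uses that it does. In the Appendix, which is not needed for the theorems, we show that the extremal set of $\calF(D,\lambda)$ can in fact violate \eqref{fb}. Accordingly, we do not claim that our solution satisfies \eqref{global}; this is not part of Theorem \ref{main}.

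\section{The interior Bernoulli problem in a convex domain}

We denote by $B_r$ the ball of radius $r$ about the origin of $\R^{d+1}$, and by $B^d_r(x)$ a ball in $\R^d$. For a unit vector $e\in\R^d$ put
$$
\psi(s,y)=\operatorname{Re}\sqrt{s+iy}=\Big(\frac{\sqrt{s^2+y^2}+s}{2}\Big)^{1/2},\qquad \Psi_e(x,y)=\psi(x\cdot e,y).
$$
The function $\Psi_e$ is continuous and homogeneous of degree $1/2$. It vanishes on the slit $P_e=\{x\cdot e\le0,\ y=0\}$ and is positive and harmonic elsewhere. Moreover
$$
\Psi_e(X)\le|X|^{1/2},\qquad \Psi_e(te)=\sqrt t\quad(t>0),\qquad 2\Psi_e\Psi_{-e}=|y|.
$$
The maximum principle holds in open subsets of $\Omega$ for subharmonic functions that are bounded above. To see this, subtract $\eps\cos(\kappa x_1)\cosh(\kappa y)$, with $\kappa>0$ so small that $\cos(\kappa x_1)\ge1/2$ on $D$.

It is convenient to work with $1-v$ in place of $v$, and hence with supersolutions.

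\begin{defn}
The class $\calS(D,\lambda)$ consists of all continuous $f:\R^{d+1}\to[0,1]$ such that
\begin{enumerate}
\item[(S1)] $f=1$ outside $\Omega$, and $Z(f)=\{f=0\}$ is a nonempty (compact) subset of $D$;
\item[(S2)] $f$ is superharmonic in $\{f>0\}$;
\item[(S3)] $\limsup_{\R^d\ni x\to z}f(x)/|x-z|^{1/2}\le\lambda$ for every $z\in Z(f)$.
\end{enumerate}
\end{defn}

It is enough to check (S2) in $\Omega$, because $f$ attains its maximum at all other points. If $K\in\calF(D,\lambda)$, then $1-v_K$, extended by $1$, belongs to $\calS(D,\lambda)$; its zero set is $K$ by the strong maximum principle.

\begin{lemma}\label{fixed}
Every $f\in\calS(D,\lambda)$ tends to $1$ at infinity and satisfies
\begin{equation}\label{lateral}
1-f(x,y)\le2\lambda^2\dist(x,\partial D)\qquad\text{in }\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell(x)$ be the distance from $x\in\overline D$ to a fixed supporting hyperplane of $D$, an affine function. Let $a=\ell(z)>0$ be its minimum on $Z(f)$. The functions $\ell/a$ and
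$$
b(x,y)=\frac{\psi(a+\ell(x),y)-\psi(a-\ell(x),y)}{\sqrt{2a}}
$$
are nonnegative on $\overline\Omega$, at least $1$ on $\{\ell\ge a,\ y=0\}\supset Z(f)$, and harmonic in the rest of $\Omega$. So both are at least $1-f$. Since $b\to0$ uniformly as $|y|\to\infty$, the first claim follows. For small $t>0$,
$$
f(z-t\nabla\ell)\ge1-\frac{\sqrt{2a-t}-\sqrt t}{\sqrt{2a}}\ge\sqrt{\frac t{2a}},
$$
so (S3) gives $1/a\le2\lambda^2$. Thus $1-f\le2\lambda^2\ell$, and we take the infimum over $\ell$.
\end{proof}

\begin{lemma}\label{mink}
Let $f_i\in\calS(D_i,\lambda_i)$ for $i=0,1$, and let $\lambda^{-2}=\lambda_0^{-2}+\lambda_1^{-2}$. Then
$$
(f_0\oplus f_1)(X)=\inf_{X_0+X_1=X}\max\{f_0(X_0),f_1(X_1)\}
$$
belongs to $\calS(D_0+D_1,\lambda)$, and its zero set is $Z(f_0)+Z(f_1)$.
\end{lemma}

\begin{proof}
Put $f=f_0\oplus f_1$. The $f_i$ tend to $1$ at infinity, so they are uniformly continuous, $f$ is continuous, and the infimum is attained when it is less than $1$. This gives the zero set and (S1). Condition (S3) follows from
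\begin{equation}\label{split}
f(z_0+z_1+x)\le\max_{i=0,1}f_i(z_i+\lambda^2\lambda_i^{-2}x),\qquad z_i\in Z(f_i),\ x\in\R^d.
\end{equation}

Property (S2) is preserved by uniform limits, which allows two reductions. First, replace $f_i$ by $(f_i*\varphi-\delta)_+/(1-\delta)$, where the mollifier $\varphi$ is supported in a ball about $0$ on whose translates $f_i$ oscillates by less than $\delta$. The new function has values in $[0,1]$, vanishes on $Z(f_i)$, tends to $1$ at infinity, and is smooth and superharmonic where positive. It converges uniformly to $f_i$ as $\delta\to0$. So we may assume that $f_i$ has these properties. Second, it suffices to prove (S2) for the continuous functions
$$
m(X)=\min_{X_0+X_1=X}\big(f_0(X_0)^p+f_1(X_1)^p\big)^{1/p},\qquad p\ge2,
$$
because $f\le m\le2^{1/p}f$. The minimum exists, as the sum is at most $1$ when $f_0(X_0)=0$ and tends to $2$ as $|X_0|\to\infty$.

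Let $m(X)>0$, with minimizing pair $X_0,X_1$. We claim that there is a superharmonic function $g$ near $0$ with
\begin{equation}\label{touch}
g(0)=m(X),\qquad m(X+H)\le g(H)+O(|H|^4).
\end{equation}
If $f_0(X_0)=0$, take $g(H)=f_1(X_1+H)$, and symmetrically if $f_1(X_1)=0$. Otherwise put
$$
a_i=\frac{f_i(X_i)^p}{m(X)^p},\qquad g_i(H)=\frac{f_i(X_i+a_iH)}{f_i(X_i)},\qquad \bar g=a_0g_0+a_1g_1 .
$$
Then $a_0+a_1=1$ and $g_i(0)=1$. Minimality gives $\nabla(f_0^p)(X_0)=\nabla(f_1^p)(X_1)$, which says that $\nabla g_0(0)=\nabla g_1(0)$. Hence $g_i-\bar g=O(|H|^2)$. When we expand $g_i^p$ about $\bar g$, the linear terms cancel:
$$
m(X+H)^p\le m(X)^p\,(a_0g_0^p+a_1g_1^p)=m(X)^p\,\bar g^{\,p}+O(|H|^4).
$$
So $g=m(X)\bar g$ satisfies \eqref{touch}.

By \eqref{touch}, for each $\eps>0$ the function $m-\eps|\cdot|^2$ satisfies the super-mean-value inequality on all small spheres about each point of $\{m>0\}$. It is therefore superharmonic there, and so is $m$.
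\end{proof}

For the rest of this section we assume that $\calS=\calS(D,\lambda)$ is nonempty. If $f\in\calS$ and $s>0$, then $f(\cdot/s)\in\calS(sD,\lambda/\sqrt s)$. Let $f_1,\dots,f_k\in\calS$, and let $s_1,\dots,s_k>0$ have sum $1$. Since $\sum s_iD=D$, Lemma \ref{mink} shows that $g=f_1(\cdot/s_1)\oplus\dots\oplus f_k(\cdot/s_k)$ satisfies
\begin{equation}\label{comb}
g\in\calS,\qquad Z(g)=\sum s_iZ(f_i),\qquad g\Big(\sum s_iX_i\Big)\le\max_if_i(X_i).
\end{equation}
Our candidate for the solution is given by
$$
w=\inf_{f\in\calS}f,\qquad G=\bigcup_{f\in\calS}Z(f),\qquad K=\overline G .
$$

\begin{lemma}\label{perron}
The set $K$ is a compact convex subset of $D$, and $w=0$ in its interior. The function $w$ is continuous and positive off $K$, and harmonic in $\Omega\setminus K$. It has convex sublevel sets, is even in $y$, and is nondecreasing in $|y|$.
\end{lemma}

\begin{proof}
Estimate \eqref{lateral} passes to $w$. Hence $K$ is a compact subset of $D$, and $w$ is continuous at $\partial\Omega$. The class $\calS$ is closed under the minimum of two functions and under harmonic replacement in balls compactly contained in $\Omega\setminus K$. By Perron's argument, $w$ is harmonic in the connected set $\Omega\setminus K$, and by the strong maximum principle it is positive there.

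By \eqref{comb}, $G$ and the sublevel sets of $w$ are convex. In particular $G$ contains the interior of $K$. Finally, $\calS$ is invariant under $y\mapsto-y$, and an even function of $y$ with convex sublevel sets is nondecreasing in $|y|$.
\end{proof}

To study $w$ near $\partial K$, put $C_0=4(d+1)$ and
$$
\beta_e(h)=\liminf_{X\to0,\ X\notin P_e}\frac{h(X)}{\Psi_e(X)},\qquad \Gamma_{e,\eps}=\{X\in\partial B_1:\Psi_e(X)\ge\eps\}\quad(0<\eps<1).
$$

\begin{lemma}\label{slit}
Let $h\ge0$ be continuous and superharmonic in $B_2\setminus P_e$, and let $\gamma>0$. If $h\ge\gamma\Psi_e$ on $\Gamma_{e,\eps}$, then $\beta_e(h)\ge\gamma(1-C_0\eps)$. In particular,
\begin{equation}\label{hopf}
\min_{\Gamma_{e,1/(2C_0)}}h\le2\beta_e(h).
\end{equation}
\end{lemma}

\begin{proof}
Fix $x_0\in\R^d$ with $|x_0|\le1/4$. The function
$$
g(x,y)=2\big(|x-x_0|^2-d\,y^2\big)+C_0\Psi_e(x,y)
$$
is harmonic off $P_e$. In $\overline{B_1}$ we have $y^2\le|y|\le2\Psi_e$, and so $g(X)\ge2|X-x_0|^2$. Thus $g\ge0$ in $\overline{B_1}$ and $g\ge1$ on $\partial B_1$. It follows that $\gamma(\Psi_e-\eps g)$ is at most $h$ on $\Gamma_{e,\eps}$ and at most $0$ on the rest of the boundary of $B_1\setminus P_e$. Hence it is at most $h$ in $B_1\setminus P_e$. At points with $x=x_0$ this gives $h\ge\gamma(1-C_0\eps)\Psi_e$. As $x_0$ was arbitrary, the first claim follows. For \eqref{hopf}, use $\Psi_e\le1$ on $\partial B_1$.
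\end{proof}

In Lemmas \ref{upper}, \ref{blowup} and \ref{lower}, $\theta$ is any point of $\partial K$, and $e$ is \emph{any} exterior unit normal at $\theta$, that is, any unit vector with $K\subset\theta+P_e$. We put
$$
w_r(X)=r^{-1/2}w(\theta+rX),\qquad \beta=\beta_e(w_r)\in[0,\infty].
$$
By homogeneity, $\beta$ does not depend on $r>0$.

\begin{lemma}\label{upper}
We have $\beta\le\lambda$.
\end{lemma}

\begin{proof}
Otherwise choose $\gamma\in(\lambda,\beta)$, then $\eps$ with $\gamma(1-C_0\eps)>\lambda$, and then $r$ with $w_r>\gamma\Psi_e$ on $\Gamma_{e,\eps}$. Since $w$ is continuous off $K$, compactness shows that for all $(\theta',e')$ close enough to $(\theta,e)$,
\begin{equation}\label{open}
r^{-1/2}w(\theta'+rX)>\gamma\Psi_{e'}(X)\qquad\text{for }X\in\Gamma_{e',\eps}.
\end{equation}
Take $f\in\calS$ with $\dist(\theta,Z(f))\le\delta$. Let $\theta'$ be the point of $\conv Z(f)$ nearest to $\theta+e$, and let $e'$ be the unit vector in the direction of $\theta+e-\theta'$. Then $\conv Z(f)\subset\theta'+P_{e'}$. As $\theta'\in K\subset\theta+P_e$,
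$$
1+|\theta-\theta'|^2\le|\theta+e-\theta'|^2\le(1+\delta)^2,
$$
so \eqref{open} holds if $\delta$ is small. By \eqref{comb} with all $f_i=f$, there is $g\in\calS$ with $\theta'\in Z(g)\subset\conv Z(f)$. The function $h(X)=r^{-1/2}g(\theta'+rX)$ is superharmonic off $P_{e'}$. Since $g\ge w$, \eqref{open} and Lemma \ref{slit} give $\beta_{e'}(h)>\lambda$. Along the ray $\theta'+te'$ this contradicts (S3) for $g$.
\end{proof}

\begin{lemma}\label{blowup}
We have $\beta>0$, and $w_r\to\beta\Psi_e$ locally uniformly in $\R^{d+1}$ as $r\to0$. Consequently $K$ is of class $C^1$, $w\in\calS$ and $Z(w)=K$.
\end{lemma}

\begin{proof}
For small $r$ the function $w_r$ is positive and harmonic in $B_2\setminus P_e$, so $\beta>0$ by \eqref{hopf}. Let $0<\gamma<\beta$ and $0<\delta<1/2$. For small $r$ the function $h=w_r-\gamma\Psi_e$ is nonnegative in $B_2$ and harmonic in the connected set $B_2\setminus P_e$, and $\beta_e(h)=\beta-\gamma$. By \eqref{hopf} and Harnack's inequality, $h\le c_\delta(\beta-\gamma)$ on $\overline{B_{3/2}}\cap\{y\ge\delta\}$, where $c_\delta$ depends only on $d$ and $\delta$. Monotonicity in $|y|$ now gives, for $(x,y)\in\overline{B_1}$,
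$$
\gamma\Psi_e(x,y)\le w_r(x,y)\le w_r(x,|y|+\delta)\le\gamma\Psi_e(x,|y|+\delta)+c_\delta(\beta-\gamma).
$$
Let $r\to0$, then $\gamma\to\beta$, then $\delta\to0$. We obtain uniform convergence on $\overline{B_1}$, and by scaling on every ball.

The functions $w_r$ do not depend on $e$, and their limit has zero set $P_e$. So the exterior normal at each $\theta\in\partial K$ is unique. In particular $K$ lies in no hyperplane of $\R^d$. Its boundary is then locally the graph of a convex function with a unique subgradient at each point, and such a function is $C^1$ \cite[Theorem 25.1 and Corollary 25.5.1]{R}.

The convergence and Lemma \ref{upper} give $w(\theta)=0$ and $w(\theta+X)\le(\lambda+o(1))|X|^{1/2}$ as $X\to0$. Together with Lemma \ref{perron}, this proves $Z(w)=K$ and (S1)--(S3). Finally, $w$ is nonnegative and upper semicontinuous, so it is continuous at its zeros as well.
\end{proof}

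For the inequality $\beta\ge\lambda$ we write the potential of a ball in the classical oblate spheroidal coordinates. Put $\zeta=|x|+iy$, and define continuous functions $\xi,Q\ge0$ on $\R^{d+1}$ by
$$
2\cosh\xi=|\zeta-1|+|\zeta+1|,\qquad Q=q(\xi),\qquad q(t)=\frac1{\sqrt2}\int_0^t(\cosh s)^{1-d}\,ds .
$$
Both vanish exactly on $\overline{B_1^d(0)}$. For $t>0$ the set $\{\xi=t\}$ is the ellipsoid $|x|^2/\cosh^2t+y^2/\sinh^2t=1$, so $\xi$ is smooth where positive, by the implicit function theorem. Clearly
\begin{equation}\label{q}
q(t)\le\frac t{\sqrt2}\le\sqrt{\cosh t-1},\qquad \lim_{t\to0^+}\frac{q(t)}{\sqrt{\cosh t-1}}=1 .
\end{equation}

\begin{lemma}\label{Q}
The function $Q$ is harmonic in $\{Q>0\}$. For all $x\in\R^d$, $X\in\R^{d+1}$ and unit vectors $e\in\R^d$,
$$
Q(x,0)\le\dist(x,B_1^d(0))^{1/2},\qquad \Psi_e(X-e)\le\sqrt{\cosh\xi(X)-1}.
$$
\end{lemma}

\begin{proof}
For a function of $s=|x|>0$ and $y$, Laplace's equation reads $\operatorname{div}(s^{d-1}\nabla Q)=0$ in the $(s,y)$-plane. It keeps this form in the conformal coordinates $\zeta=\cosh(\xi+i\eta)$, in which $s=\cosh\xi\cos\eta$. For $Q=q(\xi)$ it reduces to $((\cosh\xi)^{d-1}q'(\xi))'=0$, which is true. On the axis $x=0$, $y\neq0$, we get $\Delta Q=0$ by continuity.

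On $\R^d$ we have $\cosh\xi-1=(|x|-1)_+$, so the first inequality follows from \eqref{q}. For the second,
$$
2\Psi_e(X-e)^2\le2\psi(|x|-1,y)^2=|\zeta-1|+|x|-1\le|\zeta-1|+|\zeta+1|-2,
$$
because $\psi$ is nondecreasing in its first variable and $|x|+1\le|\zeta+1|$.
\end{proof}

\begin{lemma}\label{lower}
We have $\beta=\lambda$.
\end{lemma}

\begin{proof}
Suppose that $\beta<\lambda$. By \eqref{q} there is $\tau>0$ with $\beta\sqrt{\cosh\tau-1}<\lambda q(\tau)$. Let $E=\{\xi<\tau\}$. By Lemma \ref{Q}, $\beta\Psi_e(X-e)<\lambda Q(X)$ on the compact set $\partial E$. Put $z=\theta-r(1-r)e$. For small $r$ we have $z+r\overline E\subset\Omega$ and, by Lemma \ref{blowup},
$$
r^{-1/2}w(z+rX)=w_r(X-(1-r)e)<\lambda Q(X)\qquad\text{for }X\in\partial E .
$$
Define
$$
f=\min\Big\{w,\ \lambda\sqrt r\,Q\Big(\frac{\cdot-z}{r}\Big)\Big\}\quad\text{in }z+rE,\qquad f=w\quad\text{elsewhere}.
$$
Then $f=w$ near $z+r\partial E$. So $f$ is continuous and satisfies (S1) and (S2), with $Z(f)=K\cup\overline{B_r^d(z)}$. Condition (S3) holds on $K$ because $f\le w$, and on $\overline{B_r^d(z)}\subset z+rE$ by Lemma \ref{Q}. Thus $f\in\calS$, and so $Z(f)\subset K$. But $Z(f)$ contains $z+re=\theta+r^2e$, which is not in $\theta+P_e$.
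\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $\calF(D,\lambda)\neq\emptyset$, the class $\calS$ is nonempty. Put $v=1-w$ and $u=v(\cdot,0)$. By Lemmas \ref{perron} and \ref{blowup}, $u:\overline D\to[0,1]$ is continuous and vanishes on $\partial D$, and $\{u=1\}=K$ is a nonempty convex subset of $D$ of class $C^1$. By Lemmas \ref{blowup} and \ref{lower}, $w_t(e)\to\lambda$ as $t\to0^+$ at every $\theta\in\partial K$, which is \eqref{fb}.

Since $v$ is harmonic in $\Omega\setminus K$ and even in $y$, we have $\partial_yv=0$ on $D\setminus K$. This is the extension form of the equation $(-\Delta_D)^{1/2}u=0$ in $D\setminus K$; we recall the standard passage to the spectral form. By \eqref{lateral} and interior estimates, $\nabla v$ is bounded on $D\times[y_0,\infty)$ for each $y_0>0$, so $v(\cdot,y)\in H^1_0(D)$ for $y>0$. Test $\Delta v=0$ with $\phi_k(x)\chi(y)$, where $\chi\in C_c^\infty(0,\infty)$. This shows that $c_k(y)=\int_Dv(x,y)\phi_k(x)\,dx$ solves $c_k''=\mu_kc_k$. Being bounded and continuous on $[0,\infty)$, it equals $u_k\exp(-\sqrt{\mu_k}\,y)$. Hence, for $\varphi=\sum\varphi_k\phi_k\in C_c^\infty(D\setminus K)$,
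$$
\sum_k\sqrt{\mu_k}\,u_k\varphi_k=-\frac{d}{dy}\Big|_{y=0^+}\int_Dv(x,y)\varphi(x)\,dx=0 .
$$
So $u$ solves Problem \ref{P}.
\end{proof}

\section{The Brunn--Minkowski inequality}

Every closed ball $K=\overline{B^d_\rho(z)}\subset D$ belongs to $\calF(D,\lambda)$ for large $\lambda$. Indeed, $1-v_K\le c\,Q((\cdot-z)/\rho)$ for some $c$ by the maximum principle, and Lemma \ref{Q} applies. Together with \eqref{lateral} this gives $0<\Lambda_S(D)<\infty$.

\begin{proof}[Proof of Theorem \ref{BM}]
Let $K_i\in\calF(D_i,\lambda_i)$, and let $f_i=1-v_{K_i}$, extended by $1$. Then $f_i(z+x)\le\lambda_i|x|^{1/2}$ for all $z\in K_i$ and $x\in\R^d$. (If $z+x\notin D_i$, use \eqref{global} at the point where the segment from $z$ to $z+x$ meets $\partial D_i$.) Put $D=D_0+D_1$, $K=K_0+K_1$, $\lambda^{-2}=\lambda_0^{-2}+\lambda_1^{-2}$ and $f=f_0\oplus f_1$. By \eqref{split}, $f\le\lambda\dist(\cdot,K)^{1/2}$ on $\R^d$. By Lemma \ref{mink}, $1-f$ is a continuous subsolution of the Dirichlet problem for $v_K$, so the Perron solution satisfies $1-f\le v_K\le1$. Hence $K\in\calF(D,\lambda)$, and therefore
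$$
\Lambda_S(D_0+D_1)^{-2}\ge\Lambda_S(D_0)^{-2}+\Lambda_S(D_1)^{-2}.
$$
Rescaling \eqref{global} gives $\Lambda_S(sD)^{-2}=s\Lambda_S(D)^{-2}$, and the theorem follows.
\end{proof}

\section{Appendix}

Here we show that $\calS(D,\lambda)$ cannot be replaced by $\calF(D,\lambda)$ in the construction.

\begin{prop}
Let $D=B_1^d(0)$, and let $K$ be the closed convex hull of the union of all members of $\calF(D,\lambda)$. If $\lambda$ is large, then $u=v_K(\cdot,0)$ does not satisfy \eqref{fb}.
\end{prop}

\begin{proof}
By symmetry $K=\overline{B^d_\rho(0)}$ for some $\rho=1-a$. Letting $x\to\partial D$ in \eqref{global} gives $a\ge\lambda^{-2}$. By the first paragraph of Section 3, $a\to0$ as $\lambda\to\infty$, and $o(1)$ refers to this limit. Fix $\theta=\rho e\in\partial K$, define $\tau>0$ by $\cosh\tau=1/\rho$, and put $F(X)=Q(X/\rho)/q(\tau)$. Since $F\ge1$ on $\partial\Omega$, the function $h=F-(1-v_K)$ is nonnegative and harmonic in $\Omega\setminus K$. As $\cosh\tau-1=a/\rho$, Lemma \ref{Q} and \eqref{q} give
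$$
F(\theta+te)\le(1+o(1))\sqrt{t/a}\quad(t>0),\qquad F(\theta,8a)\ge2-o(1).
$$
So $X\mapsto h(\theta+aX/2)$ is nonnegative and harmonic in $(B^d_2(0)\times\R)\setminus P_e$, and for large $\lambda$ it is at least $1/2$ at the point $(0,16)$. Harnack's inequality and \eqref{hopf} yield $\liminf_{t\to0^+}h(\theta+te)/\sqrt t\ge c/\sqrt a$ with $c=c(d)>0$. Therefore
$$
\limsup_{t\to0^+}\frac{1-u(\theta+te)}{\sqrt t}\le\frac{1-c+o(1)}{\sqrt a}<\frac1{\sqrt a}\le\lambda
$$
for large $\lambda$.
\end{proof}

\end{document}
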